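# The union of minimal gates for Kawasaki dynamics with arbitrary anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nucleation for the two-dimensional Ising lattice gas in a finite box with open boundary, under Kawasaki dynamics with binding energies $U_1\ge U_2$. We determine the union of the minimal gates for the transition from the empty to the full box. The result holds for every ratio $U_1/U_2$, under a non-resonance condition, and is exact for clusters outside a boundary layer of bounded width. The main step is to decide which droplets of minimal perimeter can be reached before nucleation is complete. There are many more of them than was believed. In particular, the descriptions published for the isotropic and weakly anisotropic cases omit most of the essential saddles.

*AMS 2020 subject classifications.* 60J10; 60K35; 82C20; 82C26.

## 1. Introduction

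**Background.** At low temperature, a metastable system leaves its initial state along a path whose maximal energy is as small as possible. A *gate* is a set of configurations at that maximal level which meets all such paths. Under conservative dynamics there are many minimal gates, and their union $\mathcal G$ is the natural notion of the set of critical configurations.

**Anisotropic lattice gas.** Particles move by exclusion in a box and are exchanged with a reservoir of density $e^{-\beta\Delta}$ at its boundary. Neighbouring particles gain energy $U_1$ horizontally and $U_2\le U_1$ vertically. When $\varepsilon=U_1+U_2-\Delta$ is small and positive, the empty box is metastable and the full box is stable.

**Goals.** Theorem 4.4 describes $\mathcal G$ for all values of $U_1/U_2$. This includes the range $2U_2-2\varepsilon\le U_1\le 2U_2$, which the papers cited below leave out. The description rests on an explicit class of *accessible* droplets.

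- If $U_1>U_2$, two of the four corners of an accessible droplet may be eroded by arbitrary Young diagrams.
- If $U_1=U_2$, accessibility is decided by a family of inequalities, and every circumscribed rectangle of minimal perimeter occurs.

If $h$ is the critical height, then $e^{\Theta(\sqrt h)}$ droplet shapes occur in $\mathcal G$. Only $O(h^7)$ of them are protocritical in the usual sense.

The result has three limits. We take $\varepsilon<U_2/20$ and exclude a null set of resonant parameters. For clusters within a bounded distance of the boundary we prove only one inclusion. Finally, one of the three families that form $\mathcal G$ is given by a finite local criterion rather than in closed form; in a box of side $L$ it is a fraction $O(L^{-2})$ of $\mathcal G$.

**Literature.** The barrier and a gate were found in [HOS] for $U_1=U_2$, in [NOS] for $U_1<2U_2-2\varepsilon$, and in [BN1] for $U_1>2U_2$. The isotropic protocritical droplets were classified in [BHN], where the identification of $\mathcal G$ was left open. Baldassarri and Nardi took up this problem in [BN2] for the isotropic and weakly anisotropic cases, and in [BN3] for $U_1>2U_2$. These are the works closest to ours. Our result corrects the two descriptions of $\mathcal G$ in [BN2]; see Remark 4.6.

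We use several ideas from these papers: motion along the border of a droplet [HOS, BHN], good and bad sites [BHN], the semi-perimeter as a reaction coordinate [NOS], the second entrance to the gate under strong anisotropy [BN1, BN3], and translations of bars [BN2]. For the description of minimal polyominoes by Young diagrams see [K]. Our proofs do not rely on the results of these papers.

**State of the art.** Minimal gates belong to the pathwise approach to metastability [OV], and were characterized through essential saddles in [MNOS]. The potential-theoretic approach is presented in [BH]. Later work on this dynamics concerns large volumes [B+] and controlled growth [BJ].

**Outline.** Section 2 defines the model and Section 3 gives the model-independent tools. The results are stated in Section 4. Section 5 analyses the moves near the critical level, and Section 6 treats accessibility. Sections 7 and 8 prove the two halves of the main theorem, and Section 9 counts the droplets.

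## 2. Definition of the model

### 2.1 The model with open boundary conditions

Let $\Lambda=\{0,\dots,L\}^2$ and $\Lambda_0=\{1,\dots,L-1\}^2$. We call $\Lambda\setminus\Lambda_0$ the *ring*. A configuration is a set $\eta\subseteq\Lambda$ of particles, and $\eta+z$ stands for $\eta\cup\{z\}$. A *bond* is a pair of neighbouring particles that both lie in $\Lambda_0$. Connectedness always refers to bonds. The energy is
$$H(\eta)=\Delta|\eta|-U_1\#\{\text{horizontal bonds}\}-U_2\#\{\text{vertical bonds}\}.$$
We write $\square=\emptyset$ and $\blacksquare=\Lambda_0$.

Kawasaki dynamics is the Metropolis chain for $H$ with two kinds of moves: a *jump* of a particle to an empty neighbouring site, and the creation or annihilation of a particle in the ring. Two configurations are *adjacent* if they differ by one move.

### 2.2 Parameters

We measure energy in units of $\varepsilon$ and set $a=U_1/\varepsilon$, $b=U_2/\varepsilon$, so that $\Delta=a+b-1$. A horizontal *run* is a maximal string of particles joined by horizontal bonds, and similarly for vertical runs. If $\eta$ has $n$ particles, $r$ horizontal runs and $c$ vertical runs, then
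$$H=ar+bc-n. \tag{2.1}$$
With $\mathbb N=\{1,2,\dots\}$, we assume throughout that
$$a\ge b>20,\qquad b\notin\mathbb N,\qquad\text{and, if } a>b,\quad 2a-jb\notin\mathbb N\ \text{ for } j=0,1,2,3. \tag{2.2}$$
We take $L$ large in terms of $a$ and $b$. Let $l_1=\lceil a\rceil$ and $l_2=\lceil b\rceil$, and define $(w,h)$ as follows.

| Regime | Condition | $(w,h)$ |
|---|---|---|
| isotropic | $a=b$ | $(l_2,\,l_2-1)$ |
| weak | $0<a-b<l_2-2$ | whichever of $(l_1-1,l_2)$, $(l_1,l_2-1)$ has $-1<w-h-(a-b)<1$ |
| strong | $a-b>l_2-2$ | $(2l_2-3,\,l_2)$ |

The weak regime contains $U_2<U_1<2U_2-2\varepsilon$ and satisfies $a<2b-1$. The strong regime contains $U_1>2U_2$. In all cases $w\ge h\ge20$. A *critical rectangle* has width $w$ and height $h$; if $a=b$ it may also be rotated.

An $x\times y$ rectangle has energy $E(x,y)=ab-(a-x)(b-y)$. Thus $E(w,h)>ab$, and
$$E(x-1,y+1)-E(x,y)=a-b-(x-y-1). \tag{2.3}$$
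By (2.3), the critical rectangles are the only minimizers of $E$ on the line $x+y=w+h$, restricted to $y\ge h$ in the strong regime. Set
$$m=wh+1,\qquad \Gamma=a(h+1)+b(w+2)-(m+1)=E(w,h)+a+2b-2.$$

## 3. Model-independent definitions and results

Proposition 5.5 will show that $\Gamma$ is the communication height between $\square$ and $\blacksquare$. We therefore consider only configurations with $H\le\Gamma$. A *path* is a sequence of adjacent such configurations, and a *saddle* is a configuration of energy $\Gamma$.

A *gate* is a set of saddles that meets every path from $\square$ to $\blacksquare$. The union of the inclusion-minimal gates is $\mathcal G$, and its elements are called *essential*.

A *well* is a component of $\{H<\Gamma\}$ for the adjacency relation. The wells of $\square$ and $\blacksquare$ are $\mathcal A$ and $\mathcal B$. A set $S$ of saddles *links* two wells if some path between them has all its saddles in $S$.

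A path between two wells is *reduced* if it repeats no saddle and:

- **(R1)** it visits each well during at most one time interval;
- **(R2)** if two of its saddles are adjacent to a common well, then the part between them is nonempty and contains no saddle;
- **(R3)** only its first saddle is adjacent to the initial well, and only its last saddle to the final well.

The next lemma is a form of [MNOS, Theorem 5.1].

**Lemma 3.1.** *A saddle $\xi$ is essential if and only if some set $S$ links $\mathcal A$ and $\mathcal B$ while $S\setminus\{\xi\}$ does not. In that case $\xi$ lies on a reduced path from $\square$ to $\blacksquare$.*

*Proof.* A set of saddles is a gate exactly when its complement does not link $\mathcal A$ and $\mathcal B$. If $\xi$ lies in a minimal gate, take for $S$ the complement of that gate together with $\xi$. Conversely, the complement of $S\setminus\{\xi\}$ is a gate, and every gate inside it contains $\xi$.

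Shrink $S$ to a minimal linking set, which still contains $\xi$, and take a self-avoiding path through it. By minimality, no shortcut through a well can skip a saddle. This gives (R1) and (R3). It also gives (R2), once we insert a passage through a common well between any two consecutive saddles that have one. ∎

## 4. Main results: the union of minimal gates

### 4.1 Geometric definitions for Kawasaki dynamics

**1. Polyominoes.** A *polyomino* is a connected configuration with at least two particles. Its *box* is its circumscribed rectangle, of size $W\times K$. The *frame* is the union of the four sides of the box, and the *core* is the set of particles off the frame. A *vacancy* is an empty site of the box. A particle that is alone on a side is a *protuberance*.

A polyomino is *convex* if every row and every column is a single run. Its vacancies then form four Young diagrams, the *notches*, one at each corner NW, NE, SE, SW. A corner is *closed* if the $2\times2$ block there is vacant, and *open* otherwise.

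**2. Motions along the border.** The *bars* of a convex polyomino are its intersections with the four sides. A *translation* shifts a bar by one site along its side, so that the result is a convex polyomino with the same box. Translations do not change the core, nor which corners are closed.

A *split* polyomino is obtained from a convex one by cutting a bar in two and moving the pieces apart along their side. Each particle of the pieces must have a neighbour in the next line. The empty sites between the pieces form the *gap*.

A translation is performed one particle at a time, starting from the front. For a protuberance it costs nothing and is called a *slide*. Otherwise it passes through split polyominoes, and costs $a$ for a horizontal bar and $b$ for a vertical one. Two convex polyominoes are *equivalent* if they are related by translations that stay within $\{H\le\Gamma\}$.

**3. Droplets.** A *droplet* is a convex polyomino with $m$ particles and a $(w+1)\times h$ box. If $a=b$, any box with $W+K=w+h+1$ is allowed. A droplet has energy $\Gamma-\Delta$. It has fewer than $\min(W,K)$ vacancies, and hence a full row and a full column.

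Let $\mathcal Q$ be the set of droplets with a protuberance; each is a critical rectangle plus one particle. Let $\mathcal D$ be the set of droplets equivalent to one in $\mathcal Q$. These are the usual protocritical droplets.

For a droplet $\sigma$, a site $z\notin\sigma$ is *free* if it has no bond in $\sigma+z$. Otherwise it is *good* if it lies in the box, and *bad* if it does not. A free site is *terminal* if it neighbours a good site. A free site is *recessed* if it lies in the box and has no neighbour at lattice distance at least $3$ from $\sigma$.

### 4.2 Accessible droplets

**Definition 4.1 (anisotropic interactions).** If $a>b$, a droplet is *accessible* when its two upper corners are open or its two lower corners are open.

For $a=b$, consider a rectangle $Z$ in the box of $\sigma$, disjoint from the frame. Suppose that its NW corner site lies in the NW notch and its SE corner site lies in the SE notch. Define:

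- $M$, the number of particles that are higher than $Z$ or further right than $Z$;
- $k$, the number of rows of the box above $Z$ plus the number of columns to its right;
- $p$ and $q$, the numbers of particles in the top row and in the right column of $Z$.

The NE corner of $\sigma$ is *jammed* for $Z$ if it is closed or if
$$M>k\max(p,q). \tag{4.1}$$
For the SW corner, apply the same definition after a half-turn.

**Definition 4.2 (isotropic interactions).** If $a=b$, a droplet is *locked* when, for it or for its mirror image, the NE and SW corners are both jammed for some $Z$. It is *accessible* when it is not locked.

A droplet with four closed corners is locked. A droplet with two adjacent open corners is accessible.

### 4.3 The essential saddles

Let $\sigma$ be accessible. We call its well $[\sigma]$ a *hub*. The configurations $\sigma+z$, with $z$ a bad site beyond the side $s$, lie in one well $[\sigma,s]$, which we call a *port*.

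A convex polyomino equivalent to such a $\sigma+z$ is *admissible*. If $a>b$, its box is either *wide*, of size $(w+2)\times h$, or *tall*, of size $(w+1)\times(h+1)$. Its energy is $\Gamma-a$ or $\Gamma-b$ respectively.

A protuberance is *loose* if its removal leaves a box of droplet size. A well is *thin* if it contains a wide admissible polyomino with a protuberance at the top or bottom. A *station* is a port or a thin well.

**Definition 4.3.**

(a) $\mathcal F$ consists of the configurations $\sigma+z$, where $\sigma$ is accessible and $z$ is free, not recessed, and not a corner of $\Lambda$.

(b) $\mathcal I$ consists of the polyominoes $\zeta+z$ of energy $\Gamma$, where $\zeta$ is obtained by splitting a bar of an accessible droplet and $z$ lies outside the box of $\zeta$, subject to two conditions.

- If $z$ does not lie beyond the split side, then the gap is one site or both pieces are single particles.
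- If $z$ lies beyond the split side (which forces $a=b$), then the gap is one site. We exclude the case in which one piece is a single particle, the other is longer, and $z$ sits on the longer piece next to the gap.

(c) $\mathcal T$ consists of the saddles $\xi$ without a loose protuberance that have the following property. There is a set $S\ni\xi$ of saddles, obtained by splitting admissible polyominoes with one common box, which links two stations that $S\setminus\{\xi\}$ does not link.

In words, $\mathcal T$ is what is crossed while bars are translated from one station to another without detours.

**Theorem 4.4 (Union of minimal gates).** *Assume (2.2) and let $L$ be large. The communication height between $\square$ and $\blacksquare$ is $\Gamma$, and:*

*(i) $\mathcal G\subseteq\mathcal F\cup\mathcal I\cup\mathcal T$;*

*(ii) there is $d_0=d_0(a,b)$ such that every element of $\mathcal F\cup\mathcal I\cup\mathcal T$ whose polyomino is at distance at least $d_0$ from the ring belongs to $\mathcal G$.*

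Let $N$ be the number of accessible droplets up to shifts. Set $\Pi(u)=\prod_{k\ge1}(1-u^k)^{-1}$ and $g(u)=1+u/(1-u)^2$.

**Corollary 4.5.** *As $L\to\infty$, $|\mathcal G|=NL^4+O(L^3)$.*

*(a) If $a>b$, then $N$ is the coefficient of $u^{h-1}$ in $2g^2\Pi^2-g^4$, and $\log N\sim\pi\sqrt{4h/3}$ as $h\to\infty$.*

*(b) If $a=b$, then $\pi\sqrt{4/3}-o(1)\le h^{-1/2}\log N\le\pi\sqrt2+o(1)$. Every box $(l_2+i)\times(l_2-i)$ with $i^2\le l_2-1$ circumscribes the droplet of an essential saddle.*

**Remark 4.6.** According to [BN2, Section 4.3], in the weakly anisotropic case every essential saddle with a free particle has its droplet in $\mathcal D$. All corners of that droplet would then be open. The following mechanism shows that this fails.

Take the droplet of $\mathcal D$ whose left column lacks its two lowest sites and whose right column has only its three highest sites. Attach a particle on the left, just below the top row. Translate the top bar left, the left bar down, the right bar up, and the top bar left again. Then detach the protuberance that remains on the right. The energy never exceeds $\Gamma$, and the new droplet has a closed SW corner.

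Likewise, [BN2, Section 4.2] allows only $|i|\le3$ in Corollary 4.5(b). This fails for every $l_2$ considered here.

## 5. Useful model-dependent tools

### 5.1 Counting lemmas

Suppose that a configuration has $k$ components, whose widths sum to $X\le c$ and whose heights sum to $Y\le r$. Then
$$n\le (X-k+1)(Y-k+1)+k-1. \tag{5.1}$$
In particular, $n\le(c-1)(r-1)+1$ for every disconnected configuration.

**Lemma 5.1.** *Let $\eta$ be disconnected, with $c\ge r\ge5$ and $cr-n\le c+2r-4$. Then one of the following holds.*

- *$\eta$ is a convex polyomino with a $(c-1)\times(r-1)$ box, plus an isolated particle.*
- *Equality holds, and $\eta$ is a rectangle plus a dimer, which is horizontal unless $c=r$.*

*Proof.* Divide the components into two groups, with run numbers $(x,y)$ and $(c-x,r-y)$, where $y\le r/2$. Then
$$cr-n\ge x(r-y)+y(c-x).$$
The right side is nondecreasing in $x$. It is at most $c+2r-4$ only for $(1,1)$, for $(2,1)$, and for $(1,2)$ when $c=r$. The last two cases give equality, so both groups are full rectangles.

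In the first case the large group falls short of $(c-1)(r-1)$ by at most $r-2$ particles. It therefore occupies $c-1$ columns and $r-1$ rows, and it is connected by (5.1). ∎

**Lemma 5.2.** *Let $\eta'$ be obtained by a jump from a polyomino with a $W\times K$ box. If $\eta'$ is connected, it has the same box. Otherwise:*

- *$c'\ge W$ and $r'\ge K$;*
- *if $r'=K$, then $n\le W(K-1)$ or the jumping particle was alone in its row, and similarly for columns;*
- *$n\le xy+1$, where $x=\min(W,c'-1)$ and $y=\min(K,r'-1)$.*

*Proof.* A particle that leaves the box becomes isolated. A particle that is alone in its row can change row only by leaving the box, so the number of occupied rows does not decrease.

Suppose that $r'=K$. If the particle leaves the box, it was alone in its row. If it stays, every row is one run, and two consecutive rows share no column. Hence $n\le W(K-1)$. The last claim follows from this and (5.1). ∎

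**Lemma 5.3.** *If $\eta$ and $\eta'$ are adjacent and both disconnected, then*
$$\max(n,n')\le(\min(c,c')-1)(\min(r,r')-1)+2.$$

*Proof.* This follows from (5.1) unless $c$ and $r$ change in opposite directions. In that case, by symmetry, the move is a horizontal jump in $\Lambda_0$ with $r'=r+1$ and $c'<c$. The particle lands with $v\in\{1,2\}$ vertical bonds.

The other $n-1$ particles form a disconnected configuration with $r$ horizontal and $c'-1+v$ vertical runs. Suppose that $v=1$, or that the two vertical neighbours lie in one of its components. Then its widths sum to at most $c'$. In the remaining case it has at least three components. Either way, (5.1) gives $n-1\le(c'-1)(r-1)+1$. ∎

### 5.2 Reference paths

We use two *transfers*, together with their images under lattice symmetries. Both start by attaching a particle to the right bar of a convex polyomino, just below the top row. We call this bar the *receiving* bar.

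- **(T1)** Suppose that the NE corner site is occupied, the top bar has $t\ge2$ particles, and the right bar has more than $t$. Alternately translate the top bar right and the new right bar down, $t-1$ times each.
- **(T2)** Suppose that the top row is full, the left bar has $t\ge2$ particles, and the right bar has at least $t$. Translate the top bar right $t-1$ times. Between two such translations, move the new right bar down and the left bar up.

In each case, finally remove the protuberance that remains of the top or left bar. That bar has been replaced by a new right column of $t$ particles, aligned at the top.

We also use three operations.

- *Filling* the box of a convex polyomino $\eta$, one particle at a time, reaches at most $H(\eta)+\Delta$.
- *Adding* a column to an $x\times y$ rectangle reaches at most $E(x,y)+a+2b-2$. Adding a row reaches at most $E(x,y)+2a+b-2$.
- *Turning* an $x\times y$ rectangle with $x>y$ into an $(x-1)\times(y+1)$ rectangle reaches at most $E(x,y)+2a-1$. It consists of a transposed (T1) followed by filling.

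When $a>b$ and $w=2h-3$, a $(w+2)\times(h-1)$ rectangle has $m$ particles. We call it a *long rectangle*. Let $\mathcal Q'$ be the set of long rectangles with one particle attached at the top or bottom.

**Lemma 5.4.** *(a) $\mathcal D\subset\mathcal A$. In the strong regime also $\mathcal Q'\subset\mathcal A$.*

*(b) If $z$ is good for a droplet $\sigma$, then $\sigma+z\in\mathcal B$.*

*(c) If $w<2h-3$, every thin well equals $\mathcal B$.*

*Proof.* (a) A column of height $l_2-1$ can be built below $ab+\Delta<\Gamma$. Since $E(x,l_2-1)<ab$ for $x<a$, adding columns puts every $x\times(l_2-1)$ rectangle with $x\le l_1$ in $\mathcal A$.

If $h=l_2$, then $w<a$ and $w\le 2h-3$. Turning a $(w+1)\times(h-1)$ rectangle then reaches at most $\Gamma+w-h+2-b<\Gamma$. So in every regime the critical rectangles lie in $\mathcal A$, and with them $\mathcal Q$ and $\mathcal D$.

In the strong regime $E(w+1,h-1)<E(w,h)$, so one more column can be added. A long rectangle plus an isolated particle has energy $\Gamma-a+b$.

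(b) The particle $z$ slides to a site with two bonds. Filling then stays below $\Gamma$.

If $a=b$, we can turn the resulting rectangle into a square below $\Gamma$, since its area is at least $m+1$. If $a>b$ and $h=l_2-1$, one turn reaches at most $\Gamma+a-b-h+1<\Gamma$ and gives an $l_1\times l_2$ rectangle.

In all cases we obtain a rectangle of height $l_2$ and energy below $E(w,h)$. Adding columns lowers its energy linearly, until it spans $\Lambda_0$. For large $L$, rows can then be added below $\Gamma$.

(c) Remove the protuberance and fill, which reaches $\Gamma-a+b$. The resulting $(w+2)\times(h-1)$ rectangle has more than $m$ particles, so turning it stays below $\Gamma$. Conclude as in (b). ∎

### 5.3 The entrance to the critical level

**Proposition 5.5.** *Every path from $\square$ to $\blacksquare$ contains a disconnected saddle that it reaches through polyominoes only, starting from $\mathcal Q$ or, in the strong regime, from $\mathcal Q'$. The communication height is $\Gamma$.*

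*Proof.* Paths exist by Lemma 5.4. Call a pair $(x,y)$ *small* if $x+y\le w+h$, or if the regime is strong and $y<h$. Call a disconnected configuration *large* if $(c-1,r-1)$ is not small.

**Claim.** Let $\eta$ be large, and let $(x,y)\le(c-1,r-1)$ be small with $n\le xy+2$. Then $H(\eta)\ge\Gamma$. Equality forces $x\times y$ to be critical, $n=m+1$ and $c+r=w+h+3$. If $a>b$, it also forces $r=h+1$.

To prove the Claim, increase $(x,y)$ to a maximal small pair below $(c-1,r-1)$. There are two cases.

- We have $x+y=w+h$, with $y\ge h$ in the strong regime. Then $c+r\ge x+y+3$, so $H\ge E(x,y)+a+2b-2\ge\Gamma$, with equality only as stated.
- The regime is strong, $y=h-1$ and $x>w$. Then $r\ge h+1$, so $H\ge E(w+1,h-1)+2a+b-2>\Gamma$.

The path is at a large configuration when it first has $|\Lambda_0|$ particles. Let $\eta_1$ be its first large configuration, and let $\eta_0$ be the last disconnected one before it.

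Suppose that $\eta_0$ and $\eta_1$ are consecutive. By Lemma 5.3 and the Claim, $(c_0-1,r_0-1)$ is critical and $n_1=m+1$. Since $n_0\le m$, the move is a creation. But then $c_1+r_1=w+h+4$, a contradiction.

So $\eta_0$ and $\eta_1$ are separated by polyominoes, all with $n$ particles and one $W\times K$ box. For $i=0,1$ let
$$(x_i,y_i)=(\min(W,c_i-1),\,\min(K,r_i-1)).$$
By Lemma 5.2 these pairs lie in $\{W-1,W\}\times\{K-1,K\}$, and $n\le x_iy_i+1$. The pair $(x_0,y_0)$ is small.

If $\eta_1$ arises by creation, apply the Claim with $(x_0,y_0)$. It shows that $\eta_0$ is a critical rectangle plus an isolated particle, and that the successor of $\eta_0$ is in $\mathcal Q$.

If $\eta_1$ arises by a jump, the Claim shows that $(x_1,y_1)$ is not small and does not dominate $(x_0,y_0)$. Hence the regime is strong, $(x_0,y_0)=(W,h-1)$, $(x_1,y_1)=(W-1,h)$ and $W\ge w+2$. Now
$$H(\eta_1)\ge a(h+1)+bW-W(h-1)-1=\Gamma+(b-h+1)(W-w-2).$$
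So $\eta_1$ is a saddle, $W=w+2$ and $n=m+1$. By Lemma 5.2, the successor of $\eta_0$ has one row with a single particle, and its other rows are full.

If that row is the top or bottom one, we are in $\mathcal Q'$. If it is an inner row, it keeps at most two particles as long as $r=h$. Indeed, a particle can join it only from the end of a row that lacks at most one site, and the move must leave both rows as single runs. Thus $c\ge2W-3$ as long as $r=h$, and any increase of $r$ would exceed $\Gamma$. This contradicts $r_1=h+1$. ∎

### 5.4 Moves near the critical level

**Lemma 5.6.** *Let $z$ be free for a droplet $\sigma$. The possible moves from $\sigma+z$ are the following.*

*(i) The particle $z$ jumps or is annihilated.*

*(ii) If $\sigma\in\mathcal Q$, its protuberance slides or forms a dimer with $z$.*

*(iii) If $z$ is terminal, a particle of $\sigma$ jumps to a good site next to $z$.*

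*A saddle made of a critical rectangle and a dimer is adjacent to no polyomino and lies on no reduced path.*

*Proof.* A jumping particle of $\sigma$ gains at most one bond with $\sigma$ and at most one with $z$. Unless it is a protuberance, it loses bonds in both directions, so it must gain both.

From a rectangle plus a dimer, the only move attaches a particle of the dimer to the rectangle. There are two such moves in only two situations.

- The dimer faces a side. Then both outcomes are adjacent to $\mathcal B$.
- One of its particles is diagonally next to a corner. Then both outcomes are adjacent to the well of the rectangle with a protuberance on each of the two sides at that corner.

Now apply (R2). ∎

Let $\mathcal P$ be the set of polyominoes that have $m$ particles and a box of droplet size, or $m+1$ particles and a box of admissible size. By (2.1), a non-convex member of $\mathcal P$ is of one of two kinds.

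- It is *broken*: exactly one line has two runs, and one more run would raise $H$ above $\Gamma$.
- We have $a>b$, its height is $h$, and $r=h$.

By Lemmas 5.1, 5.2 and 5.6, a jump can leave $\mathcal P$ in only three ways:
$$\text{from }\mathcal Q;\qquad\text{to a saddle }\sigma+z\text{ with }z\text{ free};\qquad\text{from a wide box to a configuration with }r=h. \tag{5.2}$$

We always picture the broken line as a row. Neighbouring columns overlap, so the columns through the gap all lie on one side of that row, say below. The row below then extends under the gap and under its two neighbours. The row above misses the gap, so at least one of the two runs is *uncovered*, meaning that no particle lies on it.

A particle of an uncovered run with nothing below it is alone in its column. There is at most one such particle, and none if $n=m$. Otherwise, deleting them would leave $m-1$ particles and a gap in a box of area at most $m-1$. Such a particle is a loose protuberance, and we call it an *overhang*.

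**Lemma 5.7.** *The possible jumps from a broken polyomino $\xi$ are the following.*

- ***(J1)** A protuberance, or an uncovered run of one particle, slides along the line to which it is attached.*
- ***(J2)** The gap is one site, and a neighbour in its row with at most two bonds jumps into it.*
- ***(J3)** The gap is one site, and the particle below it, being alone in its column, jumps into it.*

*In (J3), $\xi$ and the result are saddles adjacent to a common well. If (J2) disconnects $\xi$, it isolates a protuberance, which was either an overhang or on top of the jumping particle.*

*Proof.* An empty site other than a one-site gap has no two opposite occupied neighbours. A particle that jumps to such a site gains at most one bond, perpendicular to the jump. If it had two or more bonds, one run is created and none is destroyed, which is not allowed. So it has exactly one bond before and after the jump, and this is (J1). For the same reason a particle with three bonds cannot jump into the gap. This leaves (J2) and (J3).

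Consider (J3). There are at most $2K-2$ vacancies. Each row other than the two involved lies entirely on one side of the column of the gap. If both sides had at least two columns, there would be more than $3(K-2)$ vacancies. So one side is a single column. If another row met that column, there would be at least $2(K-3)+W$ vacancies. Hence that column consists of two particles.

Thus $\xi$ has at least $2K-3$ vacancies, and so $m+1$ particles. Both before and after (J3), one of these two particles can jump into the gap. The two convex polyominoes so obtained differ by a slide.

If (J2) disconnects $\xi$, Lemma 5.1 applies. The part containing the jumping particle is not a rectangle, so the other part is a single particle. ∎

A *closure* of $\xi$ is obtained by sliding an overhang, if there is one, a step down, and then pushing an uncovered run against the other run. A closure is convex and has the same box. It has a protuberance on every side where $\xi$ has one.

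We call $\xi$ *inner* if one run is covered, and *outer* otherwise. The jumps (J1) and (J2) between broken polyominoes preserve this type. They act on closures as follows:
$$\begin{array}{l}\text{the closure of an inner polyomino changes at most by a slide;}\\ \text{the closures of an outer polyomino stay in one equivalence class.}\end{array} \tag{5.3}$$
If (J2) gives a convex polyomino, that polyomino is a closure up to a slide.

**Lemma 5.8.** *Let $a>b$, and let $\kappa\in\mathcal P$ be convex of height $h$. Consider a path of jumps from $\kappa$ along which $r=h$. Assume that the first jumping particle is not alone in its row, and that no intermediate configuration has a one-particle row.*

*(i) All jumps are vertical. Every convex polyomino on the path is obtained from $\kappa$ by translating vertical bars.*

*(ii) If the last configuration has a one-particle row, then $\kappa$ is wide and that row is the top or bottom one. Translating the vertical bars of $\kappa$ also produces such a row.*

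*(iii) Otherwise the last configuration is connected. If a jump from it increases $r$, then it lies in the well of $\kappa$.*

*Proof.* A disconnected configuration on the path has at least $W$ vacancies, by Lemma 5.2. Hence the box is wide and the regime is weak, so $c\le w+3$. By Lemma 5.1 it has a one-particle row.

Thus every jump starts from a polyomino. To keep $r=h$, it must move the end of a row to the same end of a neighbouring row. Record the number of vacancies to the right of each row, and likewise to the left. A jump exchanges two consecutive entries of one of these sequences that differ by $1$. An entry of size at least $2$ therefore never passes a zero. For a convex polyomino both sequences decrease to zero and then increase. Only the arrangement of the zeros and ones can thus differ from that in $\kappa$, which proves (i).

A one-particle row has entries $d,d'$ with $d+d'=W-1$. So the box is wide, and the other rows have at most $h-3$ vacancies in total. An entry $d\ge2$ at an inner position is accompanied by another entry of size at least $d-1$. Indeed, it was either inner in $\kappa$ or has been exchanged. If the row were inner, the other rows would have at least $d+d'-2=w-1$ vacancies, which is too many.

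So say it is the top row. The top entry never exceeds the larger of $1$ and its initial value. Moving both vertical bars of $\kappa$ down therefore gives a one-particle row too. This proves (ii).

For (iii), suppose that the last configuration is not convex. By Lemma 5.7 it is not adjacent to a broken polyomino. So the jump is the reverse of a move of Lemma 5.6(iii). The configuration then consists of a droplet whose vertical bar has had its end moved by one site, with $z$ attached to that end. Completing this translation stays below $\Gamma$ and gives a convex polyomino. Now apply (i). ∎

The weak regime with $w=2h-3$, which we call *borderline*, needs one more lemma.

**Lemma 5.9.** *In the borderline case, let $\eta_0$ be disconnected with $(c,r)=(w+3,h)$, and let $\eta_1$ be the next disconnected configuration on a path. Then $H(\eta_0)<\Gamma$. Unless the successor of $\eta_0$ is in $\mathcal Q'$, the configuration $\eta_1$ has the same $(c,r)$ and there is no saddle in between.*

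*Proof.* Here $a-b<h-2$ and $3b/2<a<2b-1$. We have $H(\eta_0)=\Gamma-(a-b)+(m+1-n_0)$, which is not $\Gamma$ by (2.2). It follows that
$$(w+1)(h-1)+3\le n_0\le m+1.$$
Put $R=(w+2,h-1)$. Then $n_0>xy+2$ for every pair $(x,y)\le R$ other than $R$, and also for $(x,y)=(w+3,h-2)$. Moreover, $(c_1-1,r_1-1)$ cannot strictly dominate $R$, since that would give $H(\eta_1)\ge\Gamma-a+2b-1>\Gamma$.

By Lemmas 5.2 and 5.3, $(c,r)$ can therefore change only across polyominoes in a wide box, ending with $r_1\ge h+1$. This requires $m+1$ particles.

The polyominoes in between have $c\ge w+2$, $r\ge h-1$ and $n\le m+1$. By (2.2), a saddle among them has $(c,r,n)=(w+2,h+1,m+1)$, and so is also wide with $m+1$ particles. In both cases $\eta_0$ is a long rectangle plus a particle, and its successor is in $\mathcal Q'$. ∎

Combining (5.2), (5.3) and Lemmas 5.4 and 5.7–5.9 gives the wells.

**Corollary 5.10.** *(a) If $\sigma\notin\mathcal D$ is a droplet, its well lies in $\mathcal P$. The convex members of this well are the droplets equivalent to $\sigma$.*

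*(b) The well of an admissible polyomino is thin or lies in $\mathcal P$. In the second case its convex members are related by slides and, if the box is wide, by vertical translations. No port is thin.*

*(c) Thin wells equal $\mathcal B$ if $w<2h-3$, and equal $\mathcal A$ in the strong regime. They differ from both in the borderline case. There are none if $w>2h-3$.*

For the last claim in (b), note that every row of a droplet has at least two particles when $a>b$.

## 6. Accessible droplets

### 6.1 Accessibility is preserved

**Lemma 6.1.** *Suppose that two equivalent admissible polyominoes have loose protuberances on different sides $s$ and $s'$. Then one can go from $s$ to $s'$ along the frame through open corners only.*

*Proof.* Suppose not. No particle crosses a closed corner, so the sides joined to $s$ by open corners carry a constant number of particles. Take the bars on these sides from the first polyomino, and everything else from the second.

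The result has $m+1$ particles, with only one on each of $s$ and $s'$. The rest of the box has area at most $m-1$, so it is full. Then all corners are open, a contradiction. ∎

**Proposition 6.2.** *A droplet equivalent to an accessible one is accessible. Removing a loose protuberance from an admissible polyomino gives an accessible droplet.*

*Proof.* Let $\sigma+z$ and $\sigma'+z'$ be equivalent, with $z,z'$ bad and $\sigma$ accessible. Attaching a protuberance keeps closed corners closed.

**Anisotropic case.** If $z$ and $z'$ are on the same side, then $\sigma$ and $\sigma'$ have the same core. The same holds for equivalent droplets.

If they are on opposite sides of a wide box, apply Lemma 6.1.

Finally, let the box be tall, with $z$ at the top and $z'$ at the bottom. A horizontal bar with two particles cannot be translated there. So the top bar never has more than two particles. Then all $h-1$ vacancies of $\sigma'$ lie in its top row, and all its corners are open.

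**Isotropic case.** Since equivalence is symmetric, it suffices to show that if $\sigma$ is locked by $Z$, then so is $\sigma'$.

The NW and SE corners are closed. We may assume that $z$ is at the top or on the right. By Lemma 6.1 so is $z'$, and it is on the same side as $z$ if the NE corner of $\sigma$ is closed.

The particles in $Z$ never move. The full row and the full column of $\sigma$ pass through $Z$, so the two corner sites of $Z$ remain in their notches. The top and right bars lie in the region counted by $M$, and the other two bars avoid it. Hence $M,k,p,q$ are the same for $\sigma'$ as for $\sigma$. The same holds at the SW corner.

It remains to show that $Z$ is disjoint from the frame of $\sigma'$. This could fail only if the NE corner of $\sigma$ is open, in which case the NE site of $Z$ is occupied. Suppose that $\sigma'$ has no row above $Z$. It then has $k$ columns to the right of $Z$, each with at most $q$ particles, so $M\le kq$. If it has no column to the right of $Z$, then $M\le kp$. Both contradict (4.1).

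The same argument without $z$ treats equivalent droplets. ∎

### 6.2 Accessible droplets can be reached

The *track* of a side of a droplet consists of the sites of that side which neighbour the core, together with the corner sites of its open corners. A bar always lies in its track. It is *saturated* if it fills its track.

Let two sides $s,s'$ meet at an open corner. If the corner site is vacant, translate both bars up to it, and then translate the bar of $s'$ onto it. This adds a particle to $s$. If the bar of $s$ is not yet saturated, translate it away from the corner and repeat.

We apply this successively along a chain of sides joined by open corners, starting at a closed corner. Unless a protuberance appears, in which case we have reached $\mathcal Q$, this saturates every bar of the chain except the last. If all corners are open, we go once around the frame, and all vacancies end up on one chosen side.

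**Proposition 6.3.** *In $\mathbb Z^2$, every accessible droplet can be brought to $\mathcal Q$ by translations and by transfers whose receiving bar is saturated. If $a>b$, only (T2) and its mirror images are needed, and only for droplets with a closed corner.*

*Proof.* An *inner step* is a vacancy off the frame with two occupied neighbours. A notch contains an inner step exactly when its corner is closed.

**Step 1: no two adjacent corners are open.** Then $a=b$, and we may assume that NW and SE are closed. Let $Z$ be the smallest rectangle containing their inner steps. The droplet is not locked, so by symmetry we may assume that NE is open and $M\le kq$.

Let there be $i\ge1$ rows above $Z$ and $j=k-i$ columns to its right. By the choice of $Z$, saturating both the top and the right bar would raise $M$ to
$$C(i)=ip+(k-i)q+i(k-i).$$
The function $C$ is concave, with $C(0)\ge M$ and $C(i)\ge M$. Hence $C(i-1)\ge M$.

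Saturate the right bar. It has $q+i$ particles, while the top bar has $p+j-C(i)+M$. The inequality $C(i-1)\ge M$ says exactly that the top bar is shorter. So (T1) applies, and it replaces $i$ by $i-1$ without creating an inner step.

When $i$ reaches $0$, the highest inner step of the NW notch lies on the frame. The number of inner steps has dropped. The droplet is still accessible by Proposition 6.2, so we can repeat until two adjacent corners are open.

**Step 2: NW and NE are open, and some corner is closed.** Let $\lambda$ and $\mu$ be the numbers of vacancies at the bottom of the second column from the left and from the right. Say $\lambda\ge\mu$, so that $\lambda\ge2$.

Saturate the right and top bars. The right bar has at least $K-\mu$ particles and the left bar at most $K-\lambda$. So (T2) applies, and it creates no inner step. Repeating it brings the leftmost inner step of the SW notch to the frame. By induction, all corners become open.

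**Step 3: all corners are open.** If $a>b$, collect the $h-1$ vacancies on the right side. This gives a droplet in $\mathcal Q$.

If $a=b$, say $W\le K$, and collect the vacancies at the left end of the top row. If $K-W\le2$ there are $W-1$ of them, and we are in $\mathcal Q$. Otherwise (T1) lowers $K-W$ by $2$ and keeps all corners open. ∎

**Remark 6.4.** Suppose that a droplet has a bar of two particles. Removing it leaves $m-2$ particles in a box of area at most $m-1$. So the next line has at least $h-1$ particles and all corners are open. If $a=b$, then also $|W-K|\le2$. By Step 3, the droplet lies in $\mathcal D$.

## 7. Proof of Theorem 4.4(i)

Fix a reduced path from $\square$ to $\blacksquare$. A *stretch* is a maximal sequence of consecutive broken saddles on it.

**Proposition 7.1.** *Every saddle of the path is of one of two forms.*

- *It is $\sigma+z$, with $\sigma$ accessible and $z$ free.*
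- *It lies in a stretch that is entered from an admissible polyomino and uses only (J1) and (J2).*

*The first saddle has its isolated particle in the ring, or it is broken.*

*Proof.* By Proposition 5.5, Lemma 5.4(a) and (R1), the path reaches its first saddle from $\mathcal Q$ or $\mathcal Q'$ through polyominoes. The members of $\mathcal Q'$ are admissible, as the transposed (T1) shows. We follow the path from that point.

*From an accessible droplet*, the path moves through polyominoes to an equivalent droplet, by (5.3) and Lemma 5.8. By (R1) it meets no saddle on the way. It then creates a particle.

*From $\sigma+z$*, it enters $\mathcal B$ if $z$ is terminal, by (R3). Otherwise, by Lemma 5.6, it goes to a saddle of the same form, to $\sigma$, or to an admissible polyomino.

*From an admissible polyomino*, it may first make jumps that keep $r=h$ in a wide box. By Lemma 5.8 and (R1) these stay in one well. If that well is thin, then it is $\mathcal A$ or $\mathcal B$, or we are in the borderline case. In the borderline case Lemma 5.9 shows that a path which disconnects returns to $\mathcal Q'$ before its next saddle. So the path next enters a stretch, or it isolates a loose protuberance. In the second case the droplet that remains is accessible, by Lemma 5.6 and Proposition 6.2.

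*Within a stretch*, (R2) excludes (J3), so the closures are admissible by (5.3). The stretch ends at an admissible polyomino or by isolating a protuberance.

Suppose that $a>b$ and that this protuberance is on top of the jumping particle. In a tall box the jump costs $a-b$, so it is not allowed. In a wide box a broken polyomino with such a protuberance exists only if $w<2h-3$. It is inner, so by (5.3) the stretch would have started in the thin well $\mathcal B$. Hence this ending occurs only if $a=b$.

In all remaining cases the protuberance is loose. The droplet that remains is equivalent to a closure with its protuberance removed, and so it is accessible. ∎

By Lemma 3.1, it now suffices to show that every saddle $\xi$ of the path lies in $\mathcal F\cup\mathcal I\cup\mathcal T$.

**Saddles with a free particle.** Let $\xi=\sigma+z$. If $z$ is a corner of $\Lambda$, every neighbour of $\xi$ lies in $[\sigma]$ or is adjacent to it. This contradicts (R1) and (R2).

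If $z$ is recessed, it lies off the frame and all its free neighbours are terminal. By the proof above, $\xi$ is entered by a jump of the isolated particle from one of them. This contradicts (R3). Hence $\xi\in\mathcal F$.

**Gaps of more than one site.** Such a gap opens and closes only by (J1), applied to a one-particle run. Suppose that the other run is covered, or has at least two particles besides an overhang. Then it cannot move in the meantime.

The saddles just before the gap opens and just after it closes are then adjacent, by (J2), to convex polyominoes that differ by slides. This contradicts (R2). Therefore:
$$\text{if the gap exceeds one site, both runs are uncovered and, apart from an overhang, single particles.} \tag{7.1}$$

**Inner stretches.** By (5.3) the closure stays in the well $V$ from which the stretch starts. By (R1) the stretch cannot end at a convex polyomino.

It cannot end by isolating an overhang either. One step down would take that particle back into $V$, contrary to (R2).

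So $a=b$, and $\xi=\zeta+z$ with $z$ beyond the split side of $\zeta$. By (7.1) the gap is one site.

In the position excluded in Definition 4.3(b), $\xi$ is adjacent to $V$. Each of its neighbours lies in $V$, is adjacent to $V$, or violates (7.1). So this position does not occur, and $\xi\in\mathcal I$.

**Outer stretches.** If $\xi$ has a loose protuberance, then $\xi\in\mathcal I$ by (7.1) and Proposition 6.2. Otherwise $\xi$ is split. Call a stretch *mixed* if it has saddles both with and without a loose protuberance.

The change from one kind to the other occurs when a one-particle run slides onto or off a protuberance. By (7.1), the split bar then has two particles. Denote their positions by $i<j$, and let $e$ be the position above the protuberance.

*Suppose that the stretch of $\xi$ is mixed.* Then $\xi=(i,e)$. By Remark 6.4 we can choose $i'\le e-4$ with $i'\le i\le i'+2$. Consider the route
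$$(i',i'+1)\to(i',e)\to(i'+2,e)\to(i'+2,i'+3),$$
in which each arrow moves one particle step by step. It joins two different ports. Its non-consecutive saddles are not adjacent and share no well. Hence $\xi\in\mathcal T$.

*Suppose that the stretch of $\xi$ is not mixed.* Follow the path in both directions until it meets a station or a mixed stretch. In the second case the saddle met is $(e-2,e)$, which is adjacent to a port.

The saddles passed on the way are split and have one common box. Indeed, a well of an admissible polyomino that is not a station is left only through a stretch, whose first saddle has no loose protuberance.

These saddles link two stations. If they did so without $\xi$, then $\xi$ could be dropped from the set $S$ of Lemma 3.1. Hence $\xi\in\mathcal T$. ∎

## 8. Proof of Theorem 4.4(ii)

For each $\xi$ we construct a set $S$ as in Lemma 3.1. There are finitely many shapes, and each construction keeps its polyominoes within a bounded distance of that of $\xi$. This defines $d_0$.

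### 8.1 Rays, accesses and exits

We first record the adjacencies that follow from Lemmas 5.6 and 5.7. Droplets of $\mathcal Q$ with the same critical rectangle are identified in this list.

- **(A1)** Two saddles $\sigma+z$ and $\sigma'+z'$ are adjacent only if $\sigma=\sigma'$. No split saddle is adjacent to a saddle $\sigma+z$.
- **(A2)** The saddle $\sigma+z$ is adjacent to $[\sigma]$ if $z$ is in the ring. Otherwise it is adjacent to a well only if $z$ is at distance $2$ from $\sigma$. If $z$ is not terminal, that well is a port of $\sigma$.
- **(A3)** If $z$ is terminal, the well may also be $\mathcal B$. It may also be a port $[\sigma',s]$, where $z$ lies beyond $s$ and $\sigma'$ is obtained from $\sigma$ by translating the bar of $s$.

If $z$ is terminal and lies in the box, Lemma 5.6(iii) may also lead to a well containing $m+1$ particles in a box of droplet size. By Corollary 5.10 and the last claim of Proposition 7.1, it is none of the wells used below, except possibly $\mathcal B$.

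A *ray* of $\sigma$ on the side $s$ is the set of saddles $\sigma+z$ with $z$ on a straight line from a bad site beyond $s$ to the ring. It links $[\sigma,s]$ and $[\sigma]$, and is adjacent to no other well.

Reverse the sequence of Proposition 6.3, let particles enter and leave along rays, and erase loops. This gives a path from $\mathcal A$ to any hub, visiting each hub at most once. We call it an *access*. It is empty for droplets of $\mathcal D$. It has three properties.

- **(P1)** Its saddles lie on rays, or are split and have no protuberance. They are adjacent only to the wells it visits. These include neither $\mathcal B$ nor a thin well other than $\mathcal A$.
- **(P2)** It enters each hub from a port $[\sigma^*,s^*]$ in which the bar of $s^*$ is saturated. By (A3), a saddle $\sigma+z$ is adjacent to this port only if the port is $[\sigma,s^*]$ and $z$ neighbours a bad site beyond $s^*$.
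- **(P3)** If $a=b$, it translates a two-particle bar only onto or off a corner site. If $a>b$, every horizontal bar in the wells of its transfers has at least three particles.

The last claim holds because these transfers are applied to droplets with a closed corner and only $h-1$ vacancies.

Finally we define exits. For a side $s'$ of $\sigma$, let $\Omega$ be the circuit of sites surrounding the box, with the line beyond $s'$ removed. The *exit of $\sigma$ avoiding $s'$* consists of the saddles $\sigma+z$ with $z\in\Omega$. If $\sigma$ has a vacancy, then $\Omega$ contains a terminal site. The exit then links the three other ports of $\sigma$ to $\mathcal B$. It is not adjacent to $[\sigma]$, to $[\sigma,s']$, or to a ray on $s'$.

A droplet without vacancies occurs only if $a=b$. For such a droplet we add to the exit a transfer (T1) onto a long side other than $s'$, followed by an exit of the resulting droplet.

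### 8.2 The saddles in $\mathcal F$

Let $\xi=\sigma+z$, and take an access to $[\sigma]$. If its last port is a port of $\sigma$, picture that side as the top. The last ray may then be any ray of $\sigma$ on the top. Otherwise, picture as the top any side beyond which $z$ does not lie.

We use the exit avoiding the top. If $\sigma$ is a rectangle, the boxes of the access extend beyond $\sigma$ only at the top, while the exit uses the opposite side. So the two do not meet.

**Case 1: $z$ lies vertically above the top bar, or next to a bad site of the top.** Replace the last ray by the vertical line through $z$. Continue from the hub by a ray on the bottom side, and then by the exit. Without $\xi$, the hub is not reached.

In the other two cases we join the ring to $z$ by a straight line $P$, which is empty if $z$ lies in the ring. We then join $z$ to $\mathcal B$ by a path $Q$ in $\Lambda_0$. The sites of $P$ will be at distance at least $3$ from $\sigma$. By (A1) and (A2), it then suffices that $Q$ avoid the neighbours of $P$, of the last ray, and of the bad sites of the top.

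**Case 2: $z$ is any other site outside the box.** Let $P$ point away from the box. If $z$ is not higher than the box, let $Q$ be a shortest path to $\Omega$, followed by the exit.

If $z$ is higher than the box, say it lies to the left of the top bar. Take $P$ vertical, and put the last ray at the right end of that bar. Let $Q$ first step off the ring, if necessary. It then runs horizontally to the second column left of the box, descends to the level of the top row, and steps into $\Omega$.

**Case 3: $z$ lies in the box, say in the NE notch.** By convexity, the distance to $\sigma$ does not decrease as one moves up or to the right from this notch. Since $z$ is not recessed, one of these two directions gives $P$. Let $Q$ run in the opposite direction to the first site at distance $2$ from $\sigma$. That site, which may be $z$ itself, is terminal.

### 8.3 The saddles in $\mathcal I$

Let $\xi=\zeta+z$, and picture the split bar at the top. Pushing the pieces together to the left or to the right gives droplets $\sigma^-$ and $\sigma^+$. They are not both in $\mathcal Q$. We define a path $\gamma$ through $\xi$ that starts in a port.

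(a) *The bar has at least three particles, and $z$ is neither in its row nor beyond it.* Let $\gamma$ be the translation from $\sigma^-+z$ to $\sigma^++z$.

(b) *The bar has at least three particles, and $z$ is an overhang, say on the right.* Start from $\sigma^++z$ and move the particles of the bar left, one at a time. This ends at $\sigma^-+z$, where $z$ is terminal.

(c) *The particle $z$ lies beyond the bar, say on the left piece.* Number the sites of the bar of $\sigma^-$ from $1$ to $t$. Start from $\sigma^-+z$ and move the gap from $t$ to its position in $\xi$. If $t\ge3$, move it at least to $t-1$; this is impossible only in the excluded position. Then slide $z$ to position $1$ and complete the translation. The particle $z$ is left isolated at a terminal site.

(d) *The bar has two particles, and $z$ is not beyond it.* Start with the bar at the left end of the row below it. Move the right particle, and then the left one, to their positions in $\xi$. Then move them, in the same order, to the right end.

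If in (d) the particle $z$ is an overhang, say on the right, keep it one site lower until the right particle has arrived. Finish by letting the right particle jump back when the gap is one site. This leaves $z$ isolated at a terminal site.

In every case the positions vary monotonically until the final jump. By Lemma 5.7 and Corollary 5.10(b), non-consecutive saddles of $\gamma$ are not adjacent and share no well.

Take an access to $[\sigma^-]$. In case (d) it is empty, by Remark 6.4. If its last port is an end of $\gamma$, stop there and run through $\gamma$ from that end. Otherwise add a ray from the hub to the first port of $\gamma$. By (P1), the access meets no polyomino of $\gamma$ elsewhere.

Suppose that $\gamma$ ends in a port. Add an exit of its droplet, avoiding $s^*$ unless the port is on that side. By (A1)–(A3) and (P2), this exit is not adjacent to anything that precedes $\xi$.

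Suppose that $\gamma$ ends at a saddle with a terminal site. The bar next to that site is not saturated. By (P2), this saddle is adjacent neither to the last port of the access nor to its last ray.

In both cases $\xi$ is needed to link $\mathcal A$ and $\mathcal B$.

### 8.4 The saddles in $\mathcal T$

Choose the set $S$ of Definition 4.3(c) as small as possible, over all pairs of stations. Let $\gamma$ be a reduced path through it. Only the first and last saddles of $\gamma$ are adjacent to stations. If one of them is adjacent to $\mathcal A$ or $\mathcal B$, take that well as the corresponding end.

The two ends cannot be ports of droplets of $\mathcal Q$ with the same critical rectangle. Two such ports with a common box are distinct only if, in each of them, the extra particle sits on the protuberance. The first translation of $\gamma$ would then keep that particle as a loose protuberance and end in a station. So $\gamma$ could not contain $\xi$.

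**Entrances and exits.** The well $\mathcal A$ needs no entrance and the well $\mathcal B$ needs no exit. They are never both ends, by Corollary 5.10(c).

A borderline thin well contains all horizontal shifts of its long rectangle, because (T2) reaches only $\Gamma-a+b$. From a distant shift, the transposed (T1) leads to a port of a droplet in $\mathcal D$. Followed by a ray or by an exit, this gives an entrance or an exit that meets nothing else.

A port is entered by an access and a ray, and is left by an exit chosen as in Section 8.3. That exit is adjacent to no other well of $\gamma$, because the additional ports in (A3) have a different core.

**An end whose droplet $\sigma$ is a rectangle.** Here all corners along $\gamma$ are open. Picture the long sides of $\sigma$ as vertical, with the box of $\gamma$ not extending to the left of $\sigma$.

Reach the other end by Step 3 of Proposition 6.3, with new columns added on the right. This does not use the box of $\gamma$, since a box that is narrower than that of $\sigma$ and has the same perimeter cannot hold $m$ particles. Leave $\sigma$ by a transfer on its left side. The entrance, $\gamma$ and the exit then use different boxes.

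**The general case.** It remains to treat an access that meets $\gamma$. Follow the access until it reaches the hub of an end of $\gamma$, or until it first becomes adjacent to $\gamma$. In the first case, add a ray to that end, then $\gamma$, then the exit at the other end.

In the second case, keep the part of $\gamma$ that runs from the point of contact, through $\xi$, to an end. Add the exit there. This works provided that the contact does not occur on both sides of $\xi$ at once, and that the part kept before $\xi$ is not adjacent to $\mathcal B$.

A well cannot be adjacent to $\gamma$ on both sides of $\xi$. For a bar with at least three particles, $\gamma$ contains either a whole translation or none of it, by (7.1). So if $a>b$, then by (P3) the contact occurs at a well of $\gamma$, and both conditions hold.

If $a=b$, then $\mathcal B$ is not adjacent to $\gamma$. By (P3), the only other kind of contact involves a two-particle bar. Number the sites from the corner, and let $V_i$ be the well in which the bar occupies $(i,i+1)$. The access crosses the saddle $(1,2)$, whose neighbours are $V_1$, $V_2$ and $(1,3)$.

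If $\gamma$ contains $(1,3)$, it also contains $(1,2)$ or $(2,3)$. So a contact on both sides can occur only when the access arrives from $V_1$ and $\xi=(2,3)$.

In that case, continue from $V_2$ through $\xi$ to $V_3,V_4,\dots$ by single translations. Stop at the first $V_k$, with $k\ge3$, where $\gamma$ ends or moves another bar. Such a $V_k$ exists, because $\gamma$ continues beyond $(1,3)$. From $V_k$, follow $\gamma$ away from $\xi$ to its end, and add the exit. Again $\xi$ is needed to link $\mathcal A$ and $\mathcal B$.

This completes the proof of Theorem 4.4. ∎

## 9. Proof of Corollary 4.5

The sets $\mathcal I$ and $\mathcal T$ have $O(L^2)$ elements. The droplets within distance $d_0$ of the ring account for $O(L^3)$ elements of $\mathcal F$. Each of the other $NL^2+O(L)$ accessible droplets contributes $L^2+O(L)$ essential saddles.

A droplet with a given box is the same as a choice of four Young diagrams of the prescribed total size. They cannot interfere, since this size is less than $\min(W,K)$. The series $\Pi$ counts all diagrams. The series $g$ counts the empty diagram and the hooks, which are the notches of open corners. Inclusion–exclusion gives the formula in (a).

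The Hardy–Ramanujan estimate [HR] states that $\log[u^n]\Pi\sim\pi\sqrt{2n/3}$. It implies $\log[u^n]\Pi^k\sim\pi\sqrt{2kn/3}$. Powers of $g$ contribute only polynomial factors, and the asymptotics in (a) follow.

For (b), the box $(l_2+i)\times(l_2-i)$ has $l_2-1-i^2$ vacancies. Every droplet whose two upper notches are empty is accessible. This shows that every box occurs, and it gives the lower bound with $k=2$. Every accessible droplet has an open corner, which gives the upper bound with $k=3$. ∎
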